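\documentclass[notitlepage]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ttt}{\mathcal{T}(X)}
\newcommand{\ppp}{\mathcal{P}(X)}
\newcommand{\bbb}{\mathcal{B}(X)}
\newcommand{\hbb}{\widehat{\mathcal{B}}(X)}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\dc}{\check\delta}
\newcommand{\var}{\boldsymbol{\delta}}
\newcommand{\vol}{\,dz\wedge d\bar z}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

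\begin{document}

\title{Generating Functional in CFT on Riemann Surfaces:\\
General Variation, Domain and Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We compute the variation of the Aldrovandi--Takhtajan chiral
  action on a compact Riemann surface of genus $g>1$ in all
  directions, including those that deform the complex structure.
  It is the sum of a bulk term and the period of an explicit
  cocycle on the deformed surface. We determine the families of
  projective structures for which this period can be made to
  vanish: the quasi-Fuchsian family is one of them and the
  Fuchsian family is not.

  In the quasi-Fuchsian case the action is the integral of a
  global 2-form. It extends holomorphically to all Beltrami
  differentials of class $W^{1,2}$ with $\norm{\mu}_\infty<1$, and
  neither condition can be relaxed. We find all its critical
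  points. For the Fuchsian background the problems with fixed and
  with free endpoint have the same solutions, which we give in
  closed form.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper continues the study of the chiral effective action of
Conformal Field Theory on a compact Riemann surface $X$ of genus
$g>1$, constructed by Aldrovandi and Takhtajan in~\cite{AT1,AT2}.
We have two goals. The first is to free the variational theorem
of~\cite{AT2} from the hypothesis that the complex structure of the
target stays fixed. The second is to describe the action as a
function: its value, the set on which it is defined, and the points
where it is stationary.

We begin with what is known. Polyakov's action~\cite{pol} for a
solution of the Beltrami equation $\delb f=\mu\,\del f$ on the plane
is
\begin{equation*}
  S[f]=2\pi i\int_\CC \frac{\del^2f}{\del f}\,\del\mu\vol\,.
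\end{equation*}
For a diffeomorphism $f:X\to\tilde X$ the integrand is not a global
form. In~\cite{AT2} one adds to it the term $2\mu h\vol$, where $h$
is a smooth projective connection, completes the sum to a cocycle in
the Deligne complex, and evaluates on the fundamental class. The
completion requires a trivialization of the tame symbol
$(T\tilde X,T\tilde X]$, that is, a coherent choice of dilogarithms
on $\tilde X$.

The main theorem of~\cite{AT2}, Theorem~4.1.1, computes $\var S$
along the fibers of the Earle--Eells fibration $\bbb\to\ttt$ of
smooth Beltrami differentials over the Teichm\"uller space. For
arbitrary variations it had been stated in~\cite[Theorems B
and~C]{AT1} that $\var S/\var\mu$ is a constant multiple of the
Schwarzian derivative $\{f,z\}$, for both Fuchsian and
quasi-Fuchsian deformations. An error in that computation is
reported in~\cite{AT2}, where the question is postponed.
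Aldrovandi~\cite{ald} extended the vertical theorem to general
multi-valued functionals whose variations glue, and singled out the
deformation of a complex structure as a case his method does not
reach.

Our first result, Theorem~\ref{thm:variation}, is the formula for an
arbitrary variation of $f$. For every holomorphic projective
connection $R$ on $\tilde X$,
\begin{equation*}
  \var S=4\pi i\int_X (h-f^*R)\,\var\mu\vol+2\pi i\,\vartheta^R\,.
\end{equation*}
Here $\vartheta^R$ is the period of an explicit holomorphic
\v Cech--de~Rham cocycle on $\tilde X$, built from the
Kodaira--Spencer cocycle and from the variation of the dilogarithms.
It vanishes for vertical variations, and then the formula reduces to
the theorem of~\cite{AT2}.

The second result, Theorems~\ref{thm:closed} and~\ref{thm:normal},
says when $\vartheta^R$ can be removed by choosing the dilogarithms
suitably over $\ttt$. This is possible if and only if $R-R_B$ is a
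closed 1-form on $\ttt$, where $R_B$ is the family of projective
structures given by Bers' simultaneous uniformization. It follows
that the formula stated in~\cite{AT1} is true for quasi-Fuchsian
deformations, for a choice that fixes the action up to a constant,
and is false for Fuchsian deformations for every choice. The
distinguished action has an expression free of dilogarithms:
\begin{gather*}
  S_B=2\pi i\int_X\bigl(2\mu h+\del\sigma\,\nabla\mu
  +\rho\,\sigma\,(1+e^\sigma)\bigr)\vol\,,\\
  e^\sigma=\frac{\del f(z)\,f'(\bar z)\,(z-\bar z)^2}
  {(f(z)-f(\bar z))^2}\,.
\end{gather*}
Here $z=x+iy$ lies in the upper half-plane, $f$ is conformal in the
lower one, $\rho=1/2y^2$, and $\nabla\mu=\rho^{-1}\del(\rho\mu)$.

The third result, Theorems~\ref{thm:sobolev} and~\ref{thm:sharp},
identifies the domain of the action. The functional $S_B$ and its
variational formula extend holomorphically to
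\begin{equation*}
  \hbb=\{\mu\in L^\infty\cap W^{1,2}\,:\,\norm{\mu}_\infty<1\}\,.
\end{equation*}
This is optimal in two senses. Any natural norm for which the action
is bounded near $\mu=0$ dominates the $W^{1,2}$ norm, and the action
cannot be continued through any boundary point of $\hbb$.

The last result, Theorem~\ref{thm:critical}, describes the critical
points of $S_B$ for every $h$. In the case $h=0$ it answers two
questions raised in the introduction of~\cite{AT1}: to determine the
critical set when the target is prescribed, and when it is free. The
equations are $\del^3\mu=0$ and $\{f,z\}=0$ respectively, and the
dimension $4g-3$ of the solution space of the first is computed
there. We show that the two equations have the same solutions in
$\bbb$, namely
\begin{equation*}
  \mu=4y^2\bigl(\alpha'-\alpha^2-\tfrac12 q\bigr)(\bar z)
  +4iy\,\alpha(\bar z)\,,\qquad \norm{\mu}_\infty<1\,,
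\end{equation*}
where $\alpha$ and $q$ are a holomorphic 1-form and a holomorphic
quadratic differential on the mirror surface $\bar X$. Moreover, $q$
is exactly the Bers coordinate of the target. Some targets admit no
critical point at all.

Several ideas used below are due to others.
Zucchini~\cite{zuc} solved the Conformal Ward Identity in higher
genus with the help of auxiliary differentials and dissection data.
Lazzarini~\cite{laz} derived a functional from the Liouville action
with a background metric; in it the two chiral sectors stay coupled.
We also start from the Liouville action, but apply it to the complex
\emph{Bers metric} of Bonsante and El~Emam~\cite{BE,ElE}. For real
metrics, the relation between the variation of the Liouville action
and projective connections is developed by Takhtajan and
Teo~\cite{TT,TT2}. Eriksson, Freixas i Montplet and
Wentworth~\cite{EFW} associate a connection on the Deligne pairing
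$\langle\omega,\omega\rangle$ to any family of projective
structures. Our $\vartheta^R$ plays the same role for the torsor of
dilogarithms, but we neither use nor prove that the two agree. That
$\mu\in W^{1,2}$ gives $\log\del f\in W^{1,2}_{\mathrm{loc}}$ is a
result of Clop, Faraco, Mateu, Orobitg and Zhong~\cite{CFMOZ}.
Finally, our critical maps have the form of Ahlfors'
generalization~\cite{ahl74} of the Ahlfors--Weill
extension~\cite{AW}, and those with $\alpha=0$ correspond to the
deformations of Bers metrics in~\cite[Theorems A and~B]{ElE}. The
new points there are that these maps exhaust the critical set, and
the determination of their targets for all $\alpha$.

We treat this one functional only, and do not construct the general
variational formalism called for in~\cite{AT2,ald}. If $h$ is such
that $S_B$ has no critical point, we also do not describe the
critical set for a prescribed target.

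Section~\ref{sec:prel} fixes notation and recalls the definition of
the action. The general variation is computed in
section~\ref{sec:variation}. In section~\ref{sec:projective} we
derive the closed formula and classify the choices of dilogarithms.
Sections~\ref{sec:domain} and~\ref{sec:critical}, which are
independent of each other, deal with the domain and with the
critical points.

\section{Preliminaries and notations}
\label{sec:prel}

\subsection{Quasi-conformal maps and deformations}
\label{sec:qc}

Write $X=\Gamma\backslash\HH$ and $\bar X=\Gamma\backslash\HH^-$,
where $\HH$ and $\HH^-$ are the upper and lower half-planes and
$\Gamma$ is Fuchsian. Tensors on $X$ are identified with automorphic
forms on $\HH$. Let $\bbb$ be the convex set of smooth Beltrami
differentials with $\norm{\mu}_\infty<1$. On tensors of weight
$(k,0)$ put $\delb_\mu=\delb-\mu\del-k\,\del\mu$. The map
$\mu\mapsto[\mu]$ is a principal fibration $\bbb\to\ttt$ with
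connected fibers over a contractible base. Its vertical vectors at
$\mu$ are the $\delb_\mu v$, where $v$ is a smooth vector
field~\cite{EE}.

We solve the Beltrami equation on $\PP^1$, fixing $0,1,\infty$, in
two ways. The \emph{quasi-Fuchsian model} $f^\mu$ extends $\mu$ by
zero to $\HH^-$, and the \emph{Fuchsian model} $f_\mu$ extends it by
reflection. The following facts are standard~\cite{AB,ES,nag}.
\begin{enumerate}
\item[(Q1)] For measurable $\mu$ and fixed $z$, the value $f^\mu(z)$
  is holomorphic on the unit ball of $L^\infty$. For $k<1$ the maps
  with $\norm{\mu}_\infty\le k$ lie in a compact family of
  homeomorphisms. If $\norm{\mu_n}_\infty\le k$ and $\mu_n\to\mu$
  almost everywhere, then $f^{\mu_n}\to f^\mu$ locally uniformly.
\item[(Q2)] In both models $f$ is a diffeomorphism on $\HH$ for
  $\mu\in\bbb$. It depends continuously on $\mu$ in the $C^\infty$
  topology, and smoothly on smooth parameters.
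\item[(Q3)] In both models the domain $\DD_\tau=f(\HH)$ and the
  M\"obius transformations $\gamma_\tau=f\gamma f^{-1}$,
  $\gamma\in\Gamma$, depend only on $\tau=[\mu]$. The $\gamma_\tau$
  are smooth in $\tau$, and $\{(\tau,w):w\in\DD_\tau\}$ is open.
\item[(Q4)] The conformal map $F_\tau=f^\mu\vert_{\HH^-}$ depends
  only on $\tau$. Its Schwarzian derivative $q_\tau$ defines the Bers
  embedding, a biholomorphic map of $\ttt$ onto a bounded domain in
  $H^0(\bar X,\Omega^{\otimes2})$.
\end{enumerate}

\subsection{Projective connections}
\label{sec:proj}

For a smooth function $f$ with $\del f\ne0$ put
$\{f,z\}=\del^2\log\del f-\frac12(\del\log\del f)^2$. This
expression does not change if $f$ is replaced by a M\"obius function
of $f$ whose coefficients are antiholomorphic in $z$. A smooth
projective connection on $X$ is a collection of smooth functions
$h_i$ with $h_j-h_i\,(dz_i/dz_j)^2=\{z_i,z_j\}$. In the coordinate
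of $\HH$ it is a quadratic differential, and $h=0$ is the Fuchsian
connection.

Let $f:X\to\tilde X$ have Beltrami differential $\mu$, and let $R$
be a holomorphic projective connection on $\tilde X$. Then
\begin{equation*}
  f^*R=R\circ f\,(\del f)^2+\{f,z\}
\end{equation*}
is a smooth projective connection on $X$, independent of the charts
on $\tilde X$. The identity $\delb_\mu\{f,z\}=\del^3\mu$
\cite[\S4.1]{AT2} gives
\begin{equation}
  \label{eq:ward}
  \delb_\mu(h-f^*R)=\delb h-\mathcal{D}_h\mu\,,\qquad
  \mathcal{D}_h=\del^3+2h\,\del+\del h\,.
\end{equation}

We write $(a,\nu)=\int_X a\,\nu\vol$ for the pairing of quadratic
and Beltrami differentials. If $R'$ is a second holomorphic
connection on $\tilde X$, then $\nu\mapsto(f^*R-f^*R',\nu)$ is the
pull-back of a $(1,0)$-covector on $\ttt$, which we denote by
$R-R'$. Thus two sections of Hubbard's family $\ppp\to\ttt$ of
projective structures~\cite{hub} differ by a $(1,0)$-form. The two
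models define sections $R_B$ and $R_F$ with
\begin{equation*}
  f^*R_B=\{f^\mu,z\}\,,\qquad f^*R_F=\{f_\mu,z\}\,.
\end{equation*}
We shall use the theorem of McMullen~\cite{mcm} (see also~\cite{TT})
that $d(R_F-R_B)$ is a non-zero multiple of the Weil--Petersson
symplectic form.

\subsection{The Lagrangian cocycle}
\label{sec:cocycle}

We recall the construction of~\cite[\S3]{AT2}. Let $\{U_i\}$ be a
finite good cover of $X$, with coordinates $z_i=z_{ij}(z_j)$. Let
$w_i=w_{ij}(w_j)$ be coordinates on the sets $f(U_i)\subset\tilde X$,
and put $f_i=w_i\circ f$. Objects on $\tilde X$ are pulled back by
$f$ without change of notation. A prime denotes the derivative in
the coordinate of the last index. Choose branches
\begin{equation*}
  \ell_{ij}=\log z'_{ij}\,,\qquad \lambda_{ij}=\log w'_{ij}\,,\qquad
  \varphi_i=\log\del f_i\,.
\end{equation*}
With $\ZZ(p)=(2\pi i)^p\ZZ$, the \v Cech coboundaries $c=\dc\ell$
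and $\tilde c=\dc\lambda$ take values in $\ZZ(1)$, and
\begin{equation}
  \label{eq:phi}
  \varphi_i\equiv\varphi_j+\lambda_{ij}-\ell_{ij}\mod\ZZ(1)\,,\qquad
  \del\mu_i=\delb\varphi_i-\mu_i\,\del\varphi_i\,.
\end{equation}

A trivialization of the tame symbol of $\tilde X$ is a cochain of
holomorphic functions $\tilde L_{ijk}$, the \emph{dilogarithms},
such that
\begin{equation}
  \label{eq:dilog}
  d\tilde L_{ijk}=-\lambda_{ij}\,d\lambda_{jk}\,,\qquad
  (\dc\tilde L)_{ijkl}+\tilde c_{ijk}\lambda_{kl}\in\ZZ(2)\,.
\end{equation}
Let $L_{ijk}$ be the analogous cochain for $X$. (In~\cite{AT2} a
trivialization may also have a 1-form component. It is exact on a
good cover, and absorbing it into the dilogarithms changes the
Lagrangian cocycle by a coboundary.) The components of the
Lagrangian cocycle are
\begin{equation}
  \label{eq:cocycle}
  \begin{aligned}
    \omega_i&=(\del\varphi_i\,\del\mu_i+2\mu_ih_i)\,
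    dz_i\wedge d\bar z_i\,,\\
    \theta_{ij}&=2\mu_j\,\ell'_{ij}\,d\bar z_j
    -(\lambda_{ij}+\ell_{ij})\,d\varphi_j+\lambda_{ij}\,d\ell_{ij}\,,\\
    \Theta_{ijk}&=\tilde L_{ijk}-L_{ijk}
    -(\tilde c_{ijk}+c_{ijk})\,\varphi_k
    -\ell_{ij}\lambda_{jk}+\tilde c_{ijk}\,\ell_{ik}\,.
  \end{aligned}
\end{equation}
They satisfy $\dc\omega=d\theta$, $\dc\theta=d\Theta$ and
$\dc\Theta\in\ZZ(2)$.

Let $\Sigma_0,\Sigma_1,\Sigma_2$ be the smooth chains representing
the fundamental class in~\cite[\S2.4]{AT2}. The action is
\begin{equation*}
  S=2\pi i\,I(\omega,\theta,\Theta)\,,\qquad
  I(\omega,\theta,\Theta)=\langle\omega,\Sigma_0\rangle
  -\langle\theta,\Sigma_1\rangle+\langle\Theta,\Sigma_2\rangle\,.
\end{equation*}
It is intrinsically defined modulo $\ZZ(3)$. We keep the chains
fixed and let the branches vary continuously, so that $S$ is
complex-valued. We need only two properties of the linear functional
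$I$. For a global 2-form $a$, and for cochains $\eta_i$ of 1-forms
and $\chi_{ij}$ of functions,
\begin{equation}
  \label{eq:stokes}
  I(a,0,0)=\int_Xa\,,\qquad I(d\eta,\ \dc\eta+d\chi,\ \dc\chi)=0\,.
\end{equation}

\section{General variation}
\label{sec:variation}

\subsection{Setup}

Keep the data on $X$ fixed, and let $h$, $f_i$, $w_{ij}$ and
$\tilde L_{ijk}$ depend smoothly on a real parameter. No condition
is imposed on the Kodaira--Spencer cocycle $\dot w_{ij}/w'_{ij}$. We
write $\var$ for the derivative at a fixed point of $X$, and a dot
for the derivative at a fixed value of the coordinate $w$ of the
last index. Cochains with values in $\ZZ(p)$ are constant in the
parameter. We have
\begin{equation}
  \label{eq:rules}
  \begin{gathered}
    \var f_i=\dot w_{ij}+w'_{ij}\,\var f_j\,,\qquad
    \var\varphi_i-\var\varphi_j=\var\lambda_{ij}
    =\dot\lambda_{ij}+\lambda'_{ij}\,\var f_j\,,\\
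    d\,\var f_i=\var\varphi_i\,df_i+\del f_i\,\var\mu_i\,d\bar z_i\,.
  \end{gathered}
\end{equation}
The last identity is the variation of
$df=e^\varphi(dz+\mu\,d\bar z)$.

Let $R$ be any holomorphic projective connection on $\tilde X$, at
the value of the parameter where we differentiate. Define
holomorphic cochains on $\tilde X$ by
\begin{equation}
  \label{eq:K}
  \begin{aligned}
    K_{ij}&=\dot\lambda_{ij}\,d\lambda_{ij}
    -2R_i\,\dot w_{ij}\,dw_i\,,\\
    K_{ijk}&=\dot{\tilde L}_{ijk}+\lambda_{ij}\dot\lambda_{jk}
    -2\lambda'_{ij}\,\dot w_{jk}\,,
  \end{aligned}
\end{equation}
and put $\vartheta^R=I(0,K_{ij},K_{ijk})$. We shall also use the
global 2-form
\begin{equation*}
  a=2\bigl((h-f^*R)\,\var\mu+\mu\,\var h\bigr)\vol
\end{equation*}
and the cochains
\begin{gather*}
  \eta_i=\var\varphi_i\,d\varphi_i
  +2\,\del\varphi_i\,\var\mu_i\,d\bar z_i\,,\qquad
  \eta^R_i=-2R_i\,\var f_i\,df_i\,,\\
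  \chi_{ij}=-(\lambda_{ij}+\ell_{ij})\,\var\varphi_j
  +2\lambda'_{ij}\,\var f_j\,.
\end{gather*}

\subsection{Descent of the variation}
\label{sec:descent}

\subsubsection{$\var\omega$:}
We omit the index $i$. Varying the second equation
in~\eqref{eq:phi} gives
$\del\var\mu=\delb\var\varphi-\mu\,\del\var\varphi
-\del\varphi\,\var\mu$. Therefore
\begin{align*}
  \var(\del\varphi\,\del\mu)
  &=\bigl(\del\var\varphi\,\del\mu-\del\varphi\,\del\var\mu\bigr)
  +2\,\del\varphi\,\del\var\mu\\
  &=\del\var\varphi\,\delb\varphi-\del\varphi\,\delb\var\varphi
  +(\del\varphi)^2\var\mu+2\,\del\varphi\,\del\var\mu\,,
\end{align*}
which says that
$\var(\del\varphi\,\del\mu)\vol=d\eta-2\{f,z\}\,\var\mu\vol$. Since
$R$ is holomorphic, \eqref{eq:rules} gives
$d\eta^R=2R\,df\wedge d\,\var f=2R\,(\del f)^2\var\mu\vol$. Hence
\begin{equation}
  \label{eq:d1}
  \var\omega=a+d(\eta+\eta^R)\,.
\end{equation}

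\subsubsection{$\var\theta$:}
We omit the indices $ij$ on $\ell$ and $\lambda$.
From~\eqref{eq:cocycle} and~\eqref{eq:phi},
\begin{align*}
  \var\theta_{ij}&=2\ell'\,\var\mu_j\,d\bar z_j
  -\var\lambda\,d\varphi_j-(\lambda+\ell)\,d\,\var\varphi_j
  +\var\lambda\,d\ell\,,\\
  \eta_i-\eta_j&=\var\varphi_j\,d(\lambda-\ell)
  +\var\lambda\,d(\varphi_j+\lambda-\ell)
  +2(\lambda'\del f_j-\ell')\,\var\mu_j\,d\bar z_j\,.
\end{align*}
We add these equations and use $d\lambda=\lambda'\,df_j$,
\eqref{eq:rules}, and
$\{w_i,w_j\}=\lambda''-\frac12(\lambda')^2$:
\begin{align*}
  \var\theta_{ij}-(\dc\eta)_{ij}
  &=-d\bigl((\lambda+\ell)\,\var\varphi_j\bigr)
  +2\lambda'\,d\,\var f_j+\var\lambda\,d\lambda\\
  &=d\chi_{ij}+\dot\lambda\,d\lambda
  -2\{w_i,w_j\}\,\var f_j\,df_j\,.
\end{align*}
The transformation laws of $R$ and of $\var f$ give
\begin{equation*}
  (\dc\eta^R)_{ij}=-2\{w_i,w_j\}\,\var f_j\,df_j
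  +2R_i\,\dot w_{ij}\,df_i\,.
\end{equation*}
Subtracting, we obtain
\begin{equation}
  \label{eq:d2}
  \var\theta_{ij}=K_{ij}+\bigl(\dc(\eta+\eta^R)\bigr)_{ij}
  +d\chi_{ij}\,.
\end{equation}

\subsubsection{$\var\Theta$:}
Here
\begin{equation*}
  \var\Theta_{ijk}=\var\tilde L_{ijk}
  -(\tilde c_{ijk}+c_{ijk})\,\var\varphi_k
  -\ell_{ij}\,\var\lambda_{jk}\,.
\end{equation*}
The first term of $\chi$ is a cup product, and its coboundary is
\begin{equation*}
  -(\tilde c_{ijk}+c_{ijk})\,\var\varphi_k
  -(\lambda_{ij}+\ell_{ij})\,\var\lambda_{jk}\,.
\end{equation*}
Since $\lambda'_{ik}=\lambda'_{ij}w'_{jk}+\lambda'_{jk}$, the
coboundary of the second term is
\begin{equation*}
  2\lambda'_{ij}(\var f_j-w'_{jk}\,\var f_k)
  =2\lambda'_{ij}\,\dot w_{jk}\,.
\end{equation*}
Thus $(\var\Theta-\dc\chi)_{ijk}=\var\tilde L_{ijk}
+\lambda_{ij}\,\var\lambda_{jk}-2\lambda'_{ij}\dot w_{jk}$.
By~\eqref{eq:dilog},
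$\var\tilde L_{ijk}=\dot{\tilde L}_{ijk}
-\lambda_{ij}\lambda'_{jk}\,\var f_k$. The terms with $\var f_k$
cancel, and
\begin{equation}
  \label{eq:d3}
  \var\Theta_{ijk}=K_{ijk}+(\dc\chi)_{ijk}\,.
\end{equation}

\subsection{The variational formula}

These three computations prove the following.
\begin{theorem}
  \label{thm:variation}
  For an arbitrary variation, and for every holomorphic projective
  connection $R$ on $\tilde X$, the variation of the Lagrangian
  cocycle equals $(a,K_{ij},K_{ijk})$ up to a total coboundary. The
  triple $(0,K_{ij},K_{ijk})$ is a \v Cech--de~Rham cocycle on
  $\tilde X$, and
  \begin{equation}
    \label{eq:main}
    \var S=4\pi i\,(h-f^*R,\var\mu)+4\pi i\,(\var h,\mu)
    +2\pi i\,\vartheta^R\,.
  \end{equation}
\end{theorem}
\begin{proof}
  The first assertion is \eqref{eq:d1}--\eqref{eq:d3}. Since
  $\dc\Theta$ is constant in the parameter,
  $\var(\omega,\theta,\Theta)$ is a \v Cech--de~Rham cocycle. So is
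  $(a,0,0)$, and hence so is $(0,K_{ij},K_{ijk})$.
  Formula~\eqref{eq:main} follows from~\eqref{eq:stokes}.
\end{proof}

\begin{remark}
  \label{rem:vertical}
  Suppose that $w_{ij}$, $\tilde L$ and $h$ are held fixed. Then
  $K=0$, the quotient $v=\var f/\del f$ is a vector field on $X$,
  and $\var\mu=\delb_\mu v$. Integration by parts
  and~\eqref{eq:ward} give
  \begin{equation*}
    \var S=-4\pi i\int_X(\delb h-\mathcal{D}_h\mu)\,v\vol\,,
  \end{equation*}
  which is Theorem~4.1.1 of~\cite{AT2}. In general the variation has
  one component for each of the three layers $f_i$, $w_{ij}$,
  $\tilde L_{ijk}$ of varying data. This is the shape anticipated in
  the last section of~\cite{ald}.
\end{remark}

\section{Variation and projective structures}
\label{sec:projective}

\subsection{A Riccati equation}
\label{sec:riccati}

For a locally univalent function $F$ put
\begin{equation*}
  U_F(w,\zeta)=\frac12\,\del_\zeta\log\frac{F'(\zeta)}{(w-F(\zeta))^2}
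  =\frac{F'(\zeta)}{w-F(\zeta)}+\frac{F''(\zeta)}{2F'(\zeta)}\,.
\end{equation*}
This is a M\"obius function of $w$. It does not change when the same
M\"obius transformation is applied to $F$ and to $w$, and it
satisfies $\del_\zeta U_F=U_F^2+\frac12\{F,\zeta\}$. Suppose that two
functions on $\HH$ are related by $u(z)=U_F(f(z),\bar z)$, and let
$q=\{F,\zeta\}$. The chain rule gives
\begin{equation}
  \label{eq:chain}
  \del u=-\frac{F'\,\del f}{(f-F)^2}\,,\qquad
  \delb u-u^2-\frac q2=-\frac{F'\,\delb f}{(f-F)^2}\,.
\end{equation}
From now on, functions defined on $\HH^-$ are evaluated at $\bar z$.
If $F\circ\gamma=\tilde\gamma\circ F$ with $\gamma\in\Gamma$ and
$\tilde\gamma$ M\"obius, then $f\circ\gamma=\tilde\gamma\circ f$ is
equivalent to
\begin{equation}
  \label{eq:law}
  u(\gamma z)\,\gamma'(\bar z)
  +\frac{\gamma''(\bar z)}{2\gamma'(\bar z)}=u(z)\,.
\end{equation}

We apply this to $f=f^\mu$ and $F=F_{[\mu]}$, and denote the
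resulting function by $u=u(\mu)$. It is finite because $f(\HH)$ and
$F(\HH^-)$ are disjoint, and $u(0)=1/(z-\bar z)$. Put
\begin{equation*}
  \rho=\frac{-2}{(z-\bar z)^2}\,,\qquad
  \nabla\mu=\del\mu+\mu\,\del\log\rho\,,\qquad
  \beta=2u-\frac{2}{z-\bar z}\,.
\end{equation*}
By~\eqref{eq:law}, $\beta$ is a $(0,1)$-form on $X$. For
$\mu\in\bbb$, the derivative $\del u$ is a nowhere vanishing
$(1,1)$-tensor. Since $\bbb$ is convex, there is a unique smooth
function $\sigma$ on $X$, continuous in $\mu$ and zero for $\mu=0$,
such that
\begin{equation*}
  2\,\del u=\rho\,e^\sigma\,.
\end{equation*}
By~\eqref{eq:chain} this is the function $\sigma$ of the
introduction.

\begin{lemma}
  For $\mu\in\bbb$ we have
  \begin{gather}
    \label{eq:riccati}
    \delb u-\mu\,\del u=u^2+\tfrac12\,q_{[\mu]}\,,\\
    \label{eq:liouville}
    \delb\sigma-\mu\,\del\sigma-\nabla\mu=\beta\,,\qquad
    \del\beta=\rho\,(e^\sigma-1)\,,\\
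    \label{eq:schwarz}
    \{f^\mu,z\}=\{u,z\}
    =\del^2\sigma-\del\log\rho\;\del\sigma-\tfrac12(\del\sigma)^2\,.
  \end{gather}
\end{lemma}
\begin{proof}
  Equation~\eqref{eq:riccati} follows from~\eqref{eq:chain}. Apply
  $\del$ to it and divide by $\del u$:
  \begin{equation*}
    (\delb-\mu\del)(\sigma+\log\rho)=\del\mu+2u\,.
  \end{equation*}
  Since $\delb\log\rho=2/(z-\bar z)$, this is the first equation
  in~\eqref{eq:liouville}. The second is the definition of $\sigma$.
  Finally, $u$ is a M\"obius function of $f^\mu$ with
  antiholomorphic coefficients, so the two have the same Schwarzian
  derivative. The last equality in~\eqref{eq:schwarz} follows from
  $\del^2\log\rho=\frac12(\del\log\rho)^2$.
\end{proof}

\subsection{A closed formula}

\begin{theorem}
  \label{thm:closed}
  The functional
  \begin{equation*}
    S_B=4\pi i\,(h,\mu)+2\pi i\int_X\bigl(\del\sigma\,\nabla\mu
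    +\rho\,\sigma\,(1+e^\sigma)\bigr)\vol
  \end{equation*}
  is holomorphic on $\bbb$, and for every variation
  \begin{equation}
    \label{eq:SB}
    \var S_B=4\pi i\,(h-\{f^\mu,z\},\var\mu)+4\pi i\,(\var h,\mu)\,.
  \end{equation}
\end{theorem}
\begin{proof}
  For an arbitrary smooth function $s$ on $X$ put
  \begin{equation*}
    \mathcal{L}(\mu,s)=\int_X\bigl(\del s\,\delb s-\mu(\del s)^2
    -2\,\del s\,\nabla\mu+2\rho\,(e^s-1-s)\bigr)\vol\,.
  \end{equation*}
  Its Euler--Lagrange equation in $s$ is
  \begin{equation*}
    \del(\delb s-\mu\,\del s-\nabla\mu)=\rho\,(e^s-1)\,,
  \end{equation*}
  and $s=\sigma$ is a solution by~\eqref{eq:liouville}. Hence only
  the explicit dependence on $\mu$ contributes to the variation of
  $\mathcal{L}(\mu,\sigma)$. Integrating by parts and
  using~\eqref{eq:schwarz},
  \begin{equation}
    \label{eq:weak}
    \var\mathcal{L}(\mu,\sigma)
    =-\int_X\bigl(2\,\del\sigma\,\nabla\var\mu
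    +(\del\sigma)^2\var\mu\bigr)\vol=2\,(\{f^\mu,z\},\var\mu)\,.
  \end{equation}
  Equations~\eqref{eq:liouville} also give
  \begin{equation*}
    \int_X\rho\,(e^\sigma-1)\vol=0\,,\qquad
    \int_X\del\sigma\,\beta\vol
    =-\int_X\rho\,\sigma\,(e^\sigma-1)\vol\,.
  \end{equation*}
  The first three terms in the integrand of
  $\mathcal{L}(\mu,\sigma)$ add up to
  $\del\sigma\,\beta-\del\sigma\,\nabla\mu$. It follows that
  $S_B=4\pi i\,(h,\mu)-2\pi i\,\mathcal{L}(\mu,\sigma)$, which
  proves~\eqref{eq:SB}. The differential~\eqref{eq:SB} is complex
  linear, so $S_B$ is holomorphic.
\end{proof}

\subsection{Normalizations of the action}

To regard $S$ as a function on $\bbb$ one has to choose the
dilogarithms over $\ttt$. Fix one of the two models. Lifting each
$U_i$ to $\HH$ gives coordinates with $z_{ij}\in\Gamma$, and we take
$f_i=f\circ z_i$ and $w_{ij}=(z_{ij})_\tau$. Branches are chosen by
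continuity from $\mu=0$, where $\lambda=\ell$ and $\varphi=0$. Then
$\tilde c=c$, and $\lambda_{ij}$ is holomorphic on all of
$\DD_\tau$.

\begin{definition}
  A \emph{normalization} is a cochain $\tilde L_{ijk}(\tau,w)$,
  smooth on $\{(\tau,w):w\in\DD_\tau\}$, which
  satisfies~\eqref{eq:dilog} for each $\tau$.
\end{definition}

Normalizations exist. Let $\tilde L^0$ consist of the primitives of
$-\lambda_{ij}\,d\lambda_{jk}$ that vanish at a point of $\DD_\tau$
depending smoothly on $\tau$, and put $n=\dc L+c\cup\ell$. Then
$\dc\tilde L^0+c\cup\lambda-n$ is a 3-cocycle with constant
coefficients, smooth in $\tau$. As $H^3(X,\CC)=0$, we may subtract
from $\tilde L^0$ the image of this cocycle under a fixed linear
right inverse of $\dc$.

\begin{theorem}
  \label{thm:normal}
  The following holds in either model.
  \begin{enumerate}
  \item[(i)] For every normalization, $S=S_B+N([\mu])$ with $N$ a
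    smooth function on $\ttt$. Every smooth function occurs.
  \item[(ii)] For a smooth section $R$ of $\ppp\to\ttt$, the form
    $\vartheta^R$ is the pull-back of the 1-form
    $dN/2\pi i+2(R-R_B)$ on $\ttt$.
  \item[(iii)] There is a normalization such that
    \begin{equation}
      \label{eq:naive}
      \var S=4\pi i\,(h-f^*R,\var\mu)
    \end{equation}
    for all variations of $\mu$ if and only if $R-R_B$ is closed.
    The action is then unique up to an additive constant.
  \end{enumerate}
  In particular, \eqref{eq:naive} holds with $f^*R=\{f^\mu,z\}$
  precisely when $S-S_B$ is constant. No functional on $\bbb$
  satisfies it with $f^*R=\{f_\mu,z\}$.
\end{theorem}
\begin{proof}
  Along a fiber of $\bbb\to\ttt$ both $w_{ij}$ and $\tilde L$ are
  constant. Hence $\vartheta^{R_B}$ vanishes on vertical vectors,
  and by~\eqref{eq:main} and~\eqref{eq:SB} so does $\var(S-S_B)$.
  The difference $S-S_B$ does not involve $h$, and the fibers are
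  connected. Therefore it descends to a function $N$ on $\ttt$,
  which is smooth because the fibration has smooth sections.

  Let $e$ be a constant 2-cocycle with $I(0,0,e)=1$. Adding
  $N_1(\tau)\,e/2\pi i$ to $\tilde L$ gives another normalization
  and adds $N_1$ to $S$. This proves~(i).

  Comparing~\eqref{eq:main} with $\var S=\var S_B+dN$ gives~(ii).
  Thus~\eqref{eq:naive} is equivalent to $dN=-4\pi i\,(R-R_B)$, and
  (iii) follows because $\ttt$ is contractible. For $R=R_F$ the
  exterior derivative of the right-hand side of~\eqref{eq:naive} is
  the pull-back of $-4\pi i\,d(R_F-R_B)$. This is not zero,
  by~\ref{sec:proj}.
\end{proof}

\begin{remark}
  A closed $(1,0)$-form is holomorphic, so the sections in~(iii) are
  holomorphic. By Kawai's theorem~\cite{kawai} they are exactly the
  holomorphic sections that are Lagrangian for the Goldman form.
\end{remark}

\begin{corollary}
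  Let $h=0$, and let the central charge $\mathbf{c}$ be non-zero.
  The holomorphic solutions on $\bbb$ of the Conformal Ward Identity
  \begin{equation*}
    \delb_\mu\frac{\var W}{\var\mu}=\frac{\mathbf{c}}{12\pi}\,\del^3\mu
  \end{equation*}
  are exactly the functionals $W=-\mathbf{c}\,S/96\pi^2$ for the
  normalizations with holomorphic $N$.
\end{corollary}
\begin{proof}
  The variational derivative is taken with respect to the measure
  $dx\,dy=\frac i2\,dz\wedge d\bar z$. For $S=S_B$ it equals
  $\mathbf{c}\,\{f^\mu,z\}/12\pi$, which is a solution. A holomorphic
  functional solves the homogeneous equation if and only if its
  differential kills all vectors $\delb_\mu v$, that is, if and only
  if it descends to $\ttt$. Now apply Theorem~\ref{thm:normal}(i).
\end{proof}

\section{The domain of the action}
\label{sec:domain}

In this section $h$ is fixed. The term $N([\mu])$ is defined and
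continuous on the unit ball of $L^\infty$, so it is enough to study
$S_B$.

\subsection{Extension to the Sobolev class}

Let $\mathcal{E}$ be the Banach space of Beltrami differentials of
class $L^\infty\cap W^{1,2}$, with the norm
$\norm{\mu}_\infty+\norm{\mu}_{1,2}$. Let $\hbb\subset\mathcal{E}$ be
the open convex set where $\norm{\mu}_\infty<1$. We say that
$\mu_n\to\mu$ \emph{boundedly} if $\mu_n\to\mu$ in $W^{1,2}$ and
$\sup_n\norm{\mu_n}_\infty<1$. Every $\mu\in\hbb$ is such a limit of
elements of $\bbb$: mollify in local unitary frames and use a
partition of unity.

Let $\Pi$ be the Beurling operator of $X$, from square integrable
$(0,1)$-forms to $(1,0)$-forms. It sends $\delb s$ to $\del s$ and
vanishes on the orthogonal complement of the $\delb$-exact forms. By
Stokes' theorem its norm is~1.

The definition of $\beta(\mu)$ involves only the values of $f^\mu$
on $\HH$ and the conformal map $F_{[\mu]}$, so it makes sense for
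measurable $\mu$. By~(Q1), $\mu\mapsto\beta(\mu)$ is a holomorphic
map from the unit ball of $L^\infty$ to continuous $(0,1)$-forms. On
each ball $\norm{\mu}_\infty\le k<1$ it is bounded, and it takes
almost everywhere convergence to uniform convergence. For
$\mu\in\hbb$ and $\nu\in\mathcal{E}$ put
\begin{equation}
  \label{eq:P}
  \begin{aligned}
    P(\mu)&=\Pi\,(1-\mu\Pi)^{-1}\bigl(\nabla\mu+\beta(\mu)\bigr)\,,\\
    \Lambda_\mu(\nu)&=4\pi i\,(h,\nu)
    +2\pi i\int_X\bigl(2P(\mu)\,\nabla\nu+P(\mu)^2\nu\bigr)\vol\,.
  \end{aligned}
\end{equation}
For smooth $\mu$ we have $P(\mu)=\del\sigma$ by~\eqref{eq:liouville}.
Thus, by~\eqref{eq:weak}, $\Lambda$ is the right-hand side
of~\eqref{eq:SB} written in weak form.

\begin{theorem}
  \label{thm:sobolev}
  The functional $S_B$ has a unique extension to $\hbb$ that is
  continuous under bounded convergence. The extension is holomorphic
  and its differential is $\Lambda$. For $\norm{\mu}_\infty\le k<1$,
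  \begin{equation*}
    \abs{S_B(\mu)}\le C\,(1+\norm{\mu}_{1,2})^2\,,\qquad C=C(X,h,k)\,.
  \end{equation*}
\end{theorem}
\begin{proof}
  By the Neumann series, $P:\hbb\to L^2$ is holomorphic, and
  \begin{equation*}
    \norm{P(\mu)}_2\le
    \frac{\norm{\nabla\mu}_2+\norm{\beta(\mu)}_2}{1-k}\,.
  \end{equation*}
  Hence $\int_0^1\Lambda_{t\mu}(\mu)\,dt$ is a holomorphic function
  on $\hbb$ with the stated bound. It equals $S_B$ on $\bbb$, by
  Theorem~\ref{thm:closed} and $S_B(0)=0$. We take it as the
  extension.

  Let $\mu_n\to\mu$ boundedly. To prove continuity we may pass to a
  subsequence and assume convergence almost everywhere. Then
  $\beta(\mu_n)\to\beta(\mu)$ uniformly. The operators
  \begin{equation*}
    (1-\mu_n\Pi)^{-1}-(1-\mu\Pi)^{-1}
    =(1-\mu_n\Pi)^{-1}(\mu_n-\mu)\,\Pi\,(1-\mu\Pi)^{-1}
  \end{equation*}
  tend to zero strongly, by dominated convergence. So
  $P(\mu_n)\to P(\mu)$ in $L^2$. It follows that
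  $\Lambda_{\mu_n}(\nu_n)\to\Lambda_\mu(\nu)$ whenever $\nu_n\to\nu$
  in $W^{1,2}$ with bounded supremum norms. Dominated convergence in
  $t$ now proves continuity of the extension. Uniqueness follows by
  approximation.

  In the same way the identity
  \begin{equation*}
    S_B(\mu+\nu)-S_B(\mu)=\int_0^1\Lambda_{\mu+t\nu}(\nu)\,dt
  \end{equation*}
  passes from $\mu,\mu+\nu\in\bbb$ to $\mu,\mu+\nu\in\hbb$. It shows
  that the differential is~$\Lambda$.
\end{proof}

\subsection{Optimality}

\begin{definition}
  A complex norm $\norm{\cdot}_E$ on smooth Beltrami differentials
  is \emph{natural} if $\norm{\mu}_\infty\le C\norm{\mu}_E$ and the
  following operators, written in local coordinates, are bounded:
  \begin{equation*}
    \mu\mapsto b\cdot(\mu\circ\kappa)\,,\qquad
    \mu\mapsto b\cdot\overline{\mu\circ\kappa}\,.
  \end{equation*}
  Here $\kappa$ is any diffeomorphism between coordinate domains, and
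  $b$ is any smooth function with compact support in the domain of
  $\kappa$.
\end{definition}
The H\"older norms are natural, and so is the sum of the supremum
norm and any Sobolev or Besov norm. Denote by $H_\mu$ the Hessian of
$S_B$ at $\mu$, a bounded symmetric bilinear form on $\mathcal{E}$.

\begin{theorem}
  \label{thm:sharp}
  \begin{enumerate}
  \item[(i)] Let $\norm{\cdot}_E$ be natural. Then $S_B$ is bounded on
    some ball $\norm{\mu}_E<r$ in $\bbb$ if and only if
    $\norm{\mu}_{1,2}\le C\norm{\mu}_E$ for all smooth $\mu$.
  \item[(ii)] There is $c_X>0$ such that
    $\norm{H_\mu}\ge c_X/(1-\norm{\mu}_\infty)$ on $\hbb$.
    Consequently $S_B$ has no holomorphic continuation to a
    neighborhood in $\mathcal{E}$ of any boundary point of $\hbb$.
  \end{enumerate}
\end{theorem}
For example, the action is unbounded on every neighborhood of $0$ in
the $C^a$ norm for $a<1$, and in the norm of $L^\infty\cap W^{1,p}$
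for $p<2$.

\begin{proof}
  Let $D\Subset\HH$ be a Euclidean disc that projects injectively to
  $X$, and let $D'\Subset D$ be a concentric disc. We identify
  functions supported in $D'$ with tensors on $X$. Finitely many
  such discs $D'$ cover $X$.

  (i) Sufficiency is the bound in Theorem~\ref{thm:sobolev}.
  Conversely, if $S_B$ is bounded on a ball, then Cauchy's estimate
  and polarization give
  $\abs{H_0(\mu,\nu)}\le C\norm{\mu}_E\norm{\nu}_E$.
  By~\eqref{eq:SB},
  \begin{equation*}
    H_0(\mu,\nu)=-4\pi i\,(\del^3\dot f,\nu)\,,\qquad
    \dot f=\frac{d}{d\epsilon}f^{\epsilon\mu}\Big\vert_{\epsilon=0}\,,
    \qquad\delb\dot f=\mu\,.
  \end{equation*}
  Let $\mu\in C_c^\infty(D')$, and let $\delb^{-1}\mu$ be its Cauchy
  transform in the plane. The function $\dot f-\delb^{-1}\mu$ is
  holomorphic in $D$. By~(Q1) and Cauchy's estimate it is bounded
  there by $C\norm{\mu}_\infty$. Hence its third derivative is
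  bounded by $C\norm{\mu}_\infty$ on $D'$.

  Now take $\nu=\bar\mu$. In the Fourier variable
  $\xi=\xi_1+i\xi_2$, the symbol of $\del^3\delb^{-1}$ is
  $-\bar\xi^3/4\xi$. Plancherel's theorem therefore gives
  \begin{equation}
    \label{eq:symbol}
    \int m(\xi)\,\abs{\hat\mu(\xi)}^2\,d^2\xi\le C\norm{\mu}_E^2\,,
    \qquad m(\xi)=\operatorname{Re}\frac{\bar\xi^3}{\xi}
    =\frac{\xi_1^4-6\xi_1^2\xi_2^2+\xi_2^4}{\xi_1^2+\xi_2^2}\,.
  \end{equation}
  The symbol $m$ changes sign, but $m\ge\xi_1^2-7\xi_2^2$ and
  $m\ge\xi_2^2-7\xi_1^2$. Hence
  \begin{equation*}
    m(4\xi_1+i\xi_2)+m(\xi_1+4i\xi_2)\ge9\,\abs{\xi}^2\,.
  \end{equation*}
  Take real coordinates centered at the center of $D'$. The functions
  $\mu(4x,y)$ and $\mu(x,4y)$ are again supported in $D'$, and their
  norms are at most $C\norm{\mu}_E$. Apply~\eqref{eq:symbol} to both
  and add. The result is
  $\int\abs{\xi}^2\abs{\hat\mu}^2\,d^2\xi\le C\norm{\mu}_E^2$. A
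  partition of unity finishes the proof.

  (ii) Differentiating~\eqref{eq:P} in the direction $\nu$, we get
  \begin{gather*}
    H_\mu(\nu,\nu')=4\pi i\int_X\var_\nu P\;
    (\nabla\nu'+P\nu')\vol\,,\\
    \var_\nu P=\Pi\,(1-\mu\Pi)^{-1}(\nabla\nu+P\nu+\var_\nu\beta)\,.
  \end{gather*}
  Fix $\xi$ with $\abs{\xi}=1$, and put
  $e_n=\exp(in\operatorname{Re}\bar\xi z)$. For
  $\psi\in C_c^\infty(D')$, the equation
  $\Pi\,\delb(\psi e_n)=\del(\psi e_n)$ gives
  \begin{equation*}
    \Pi(\psi e_n)=\bar\xi^2\psi e_n+o(1)\quad\text{in }L^2\,.
  \end{equation*}
  By density this holds for all $\psi\in L^2(D')$. Applying it to
  $\psi/(1-\bar\xi^2\mu)$, we obtain
  \begin{equation*}
    \Pi\,(1-\mu\Pi)^{-1}(\psi e_n)
    =\frac{\bar\xi^2\,\psi e_n}{1-\bar\xi^2\mu}+o(1)\,.
  \end{equation*}

  Let $\psi$ be smooth and $\nu_n=\psi e_n/n$. Then
  $\norm{\nu_n}_\infty\to0$, so $P\nu_n$, $P\bar\nu_n$ and
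  $\var_{\nu_n}\beta$ tend to zero in $L^2$. Also
  $\nabla\nu_n=\frac i2\bar\xi\,\psi e_n+o(1)$ and
  $\nabla\bar\nu_n=-\frac i2\bar\xi\,\bar\psi\bar e_n+o(1)$. Thus
  \begin{equation*}
    H_\mu(\nu_n,\bar\nu_n)\longrightarrow
    \pi i\,\bar\xi^4\int\frac{\abs{\psi}^2}{1-\bar\xi^2\mu}\vol\,.
  \end{equation*}
  On the other hand, the $\mathcal{E}$-norms of $\nu_n$ and
  $\bar\nu_n$ are at most $C\norm{\psi}_2+o(1)$, where $C$ depends
  only on $D'$. Since $\psi$ is arbitrary,
  $\abs{1-\bar\xi^2\mu}^{-1}\le C\norm{H_\mu}$ almost everywhere in
  $D'$. Letting $\xi$ run through a countable dense subset of the
  circle gives the estimate. A holomorphic continuation would have a
  locally bounded Hessian, which proves the last assertion.
\end{proof}

\section{Critical points}
\label{sec:critical}

\subsection{The critical set}

For fixed $h$ there are two variational problems on $\bbb$. With
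\emph{fixed endpoint} only vertical variations are allowed. The
normalization is then irrelevant, and by Remark~\ref{rem:vertical}
the critical set is
\begin{equation*}
  \mathcal{C}_h=\{\mu\in\bbb\,:\,\mathcal{D}_h\mu=\delb h\}\,.
\end{equation*}
With \emph{free endpoint} all variations are allowed, and
by~\eqref{eq:SB} the critical points of $S_B$ are the solutions of
$\{f^\mu,z\}=h$.

Suppose that the free problem has a solution $\mu_0$. For $h=0$ one
can take $\mu_0=0$. Let $u_0=u(\mu_0)$ and $q_0=q_{[\mu_0]}$. For
$q\in H^0(\bar X,\Omega^{\otimes2})$ and
$\alpha\in H^0(\bar X,\Omega)$ put
\begin{equation}
  \label{eq:muqa}
  \mu_{q,\alpha}
  =\frac{\delb(u_0+\alpha)-(u_0+\alpha)^2-\frac12q}{\del u_0}
  =\mu_0+\frac{\alpha'-2u_0\alpha-\alpha^2-\frac12(q-q_0)}{\del u_0}\,.
\end{equation}
The two expressions agree by~\eqref{eq:riccati}.
By~\eqref{eq:law}, $\alpha'-2u_0\alpha$ is a tensor of weight
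$(0,2)$, so $\mu_{q,\alpha}$ is a Beltrami differential on $X$. For
$\mu_0=0$ we get the formula of the introduction.

\begin{theorem}
  \label{thm:critical}
  Let $h=\{f^{\mu_0},z\}$. For $\mu\in\bbb$ the following are
  equivalent:
  \begin{enumerate}
  \item[(a)] $\mu$ is critical for the problem with fixed endpoint;
  \item[(b)] $\mu$ is critical for $S_B$ with free endpoint;
  \item[(c)] $\mu=\mu_{q,\alpha}$ for some pair $(q,\alpha)$, which
    is then unique.
  \end{enumerate}
  In that case $q=q_{[\mu]}$ is the Bers coordinate of the target,
  and with $F=F_{[\mu]}$ we have on $\HH$
  \begin{equation}
    \label{eq:map}
    f^\mu=F+\frac{F'}{u_0+\alpha-F''/2F'}\,.
  \end{equation}
  The critical set is a bounded convex open subset of an affine
  space of dimension $4g-3$, and $S_B$ is constant on it.
\end{theorem}
\begin{proof}
  Clearly (b) implies (a). In particular $\mu_0\in\mathcal{C}_h$, so
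  $\mathcal{C}_h=\bbb\cap(\mu_0+\ker\mathcal{D}_h)$.

  \emph{Equivalence of (a) and (c).} Put $\rho_0=2\,\del u_0$.
  By~\eqref{eq:schwarz},
  $h=\del^2\log\rho_0-\frac12(\del\log\rho_0)^2$, and therefore
  \begin{equation*}
    \mathcal{D}_h\nu=\rho_0\,\del\bigl(\rho_0^{-1}\del\varpi\bigr)\,,
    \qquad\varpi=\rho_0^{-1}\del(\rho_0\nu)\,.
  \end{equation*}
  Here $\varpi$ is a $(0,1)$-form on $X$. Let $\mathcal{D}_h\nu=0$.
  Then $\rho_0^{-1}\del\varpi$ is an antiholomorphic function on $X$,
  hence a constant. The integral of $\del\varpi$ over $X$ is zero,
  while by~\eqref{eq:liouville} the integral of $\rho_0$ equals that
  of $\rho$ and is not zero. So the constant vanishes, and
  $\varpi=-2\alpha$ with $\alpha\in H^0(\bar X,\Omega)$.

  The equation $\varpi=-2\alpha$ says that the $(0,2)$-tensor
  \begin{equation*}
    \nu\,\del u_0-(\alpha'-2u_0\alpha)
  \end{equation*}
  is annihilated by $\del$. It is thus an element of
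  $H^0(\bar X,\Omega^{\otimes2})$, which we write as
  $-\alpha^2-\frac12(q-q_0)$. This gives $\mu_0+\nu=\mu_{q,\alpha}$.
  Conversely, $\nu=\mu_{q,\alpha}-\mu_0$ has $\varpi=-2\alpha$ and so
  lies in the kernel. We see that the kernel has dimension
  $g+(3g-3)$. On $\mu_0+\ker\mathcal{D}_h$, the form $\alpha$ is an
  affine function of $\mu$ and $q$ is a polynomial one.

  \emph{(c) implies (b).} We claim that on $\mathcal{C}_h$
  \begin{equation}
    \label{eq:claim}
    q_{[\mu]}=q\,,\qquad u(\mu)=u_0+\alpha\,.
  \end{equation}
  Both sides of both equations are holomorphic in $\mu$, and
  $\mathcal{C}_h$ is convex. It is therefore enough to
  prove~\eqref{eq:claim} for $(q,\alpha)$ close to $(q_0,0)$.

  By~(Q4), $q=q_\tau$ for some $\tau$ close to $[\mu_0]$. Define
  $\Phi:\HH\to\PP^1$ by
  \begin{equation*}
    U_{F_\tau}(\Phi(z),\bar z)=u_0+\alpha\,.
  \end{equation*}
  The function $u_0+\alpha$ obeys~\eqref{eq:law}, so
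  $\Phi\circ\gamma=\gamma_\tau\circ\Phi$ for all $\gamma\in\Gamma$.
  By~\eqref{eq:chain} and~\eqref{eq:muqa}, $\del\Phi\ne0$ and the
  Beltrami differential of $\Phi$ is $\mu=\mu_{q,\alpha}$. Thus
  $\Phi$ is a local diffeomorphism. On a compact fundamental set for
  $\Gamma$ it is uniformly close to $f^{\mu_0}$, so by~(Q3) it maps
  this set into $\DD_\tau$. By equivariance,
  $\Phi(\HH)\subset\DD_\tau$.

  Hence $\Phi$ induces a local diffeomorphism from $X$ to the
  quotient of $\DD_\tau$ by the group $\{\gamma_\tau\}$. This map is
  a covering because $X$ is compact. It induces the isomorphism
  $\gamma\mapsto\gamma_\tau$ of fundamental groups, so it is a
  diffeomorphism compatible with the markings. Therefore
  $[\mu]=\tau$. Now $\Phi\circ(f^\mu)^{-1}$ is a conformal
  automorphism of $\DD_\tau$ that commutes with all $\gamma_\tau$, so
  it is the identity. This proves~\eqref{eq:claim}.

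  Formula~\eqref{eq:map} is the second equation in~\eqref{eq:claim}
  solved for $f^\mu$. Since $\del\alpha=0$,
  equation~\eqref{eq:schwarz} gives
  $\{f^\mu,z\}=\{u_0+\alpha,z\}=\{u_0,z\}=h$, which is~(b). Finally,
  $\var S_B$ vanishes on the connected set $\mathcal{C}_h$, so $S_B$
  is constant there.
\end{proof}

\subsection{Critical points with a prescribed target}

A point $q_*$ on the boundary of the Bers embedding is \emph{totally
degenerate} if the univalent map $F_*$ on $\HH^-$ with Schwarzian
derivative $q_*$ has the whole region of discontinuity of its
monodromy group as its image. This image is then dense in $\PP^1$.
Such points exist by a theorem of Bers~\cite{bers}.

\begin{corollary}
  Let $h=\{f^{\mu_0},z\}$ and $\tau\in\ttt$. The critical points with
  target $\tau$ correspond bijectively to the bounded open set
  \begin{equation*}
    \{\alpha\in H^0(\bar X,\Omega)\,:\,
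    \norm{\mu_{q_\tau,\alpha}}_\infty<1\}\subset\CC^g\,.
  \end{equation*}
  In particular they are never isolated. For $h=0$ the critical value
  of $S_B$ is zero, and the set is non-empty whenever
  $\sup 2y^2\abs{q_\tau}<1$. For every such $h$, the set is empty
  whenever $q_\tau$ is close enough to a given totally degenerate
  point.
\end{corollary}
\begin{proof}
  The parametrization is Theorem~\ref{thm:critical}. The set is
  bounded because $\alpha$ is an affine function on the bounded set
  $\mathcal{C}_h$. For $h=0$ we have $S_B(0)=0$ and
  $\mu_{q,0}=-2y^2q$.

  For the last assertion, suppose that
  $\mu_n=\mu_{q_n,\alpha_n}\in\bbb$ and that $q_n$ tends to a totally
  degenerate point $q_*$. We may assume $\alpha_n\to\alpha_*$.
  Compose $f^{\mu_n}$ with a M\"obius transformation so that its
  restriction $F_n$ to $\HH^-$ has a fixed 2-jet at $-i$, and let
  $\Phi_n$ be its restriction to $\HH$. Then $F_n\to F_*$ locally
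  uniformly. By~\eqref{eq:map}, the maps $\Phi_n:\HH\to\PP^1$
  converge locally in $C^1$ to a map $\Phi_*$. By~\eqref{eq:chain},
  $\del\Phi_*\ne0$ and the Beltrami differential of $\Phi_*$ is
  $\mu_{q_*,\alpha_*}$.

  This differential is a section of a line bundle of degree
  $4-4g\ne0$, so it vanishes somewhere. Near a zero, $\Phi_*$ is a
  local diffeomorphism. Hence a fixed open disc lies in
  $\Phi_n(\HH)$ for all large $n$. The maps $F_n$ omit this disc,
  and by Hurwitz's theorem so does $F_*$. This contradicts the
  density of $F_*(\HH^-)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahl74} L.~V. Ahlfors, Sufficient conditions for
  quasiconformal extension, in \emph{Discontinuous Groups and Riemann
  Surfaces}, Ann. of Math. Studies 79, Princeton, 1974, 23--29.

\bibitem{AB} L.~V. Ahlfors and L.~Bers, Riemann's mapping theorem for
  variable metrics, \emph{Ann. of Math.} 72 (1960), 385--404.

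\bibitem{AW} L.~V. Ahlfors and G.~Weill, A uniqueness theorem for
  Beltrami equations, \emph{Proc. Amer. Math. Soc.} 13 (1962),
  975--978.

\bibitem{ald} E.~Aldrovandi, Homological algebra of multivalued
  action functionals, \emph{Lett. Math. Phys.} 60 (2002), 47--58.

\bibitem{AT1} E.~Aldrovandi and L.~A. Takhtajan, Generating
  functional in CFT and effective action for two-dimensional quantum
  gravity on higher genus Riemann surfaces, \emph{Commun. Math.
  Phys.} 188 (1997), 29--67.

\bibitem{AT2} E.~Aldrovandi and L.~A. Takhtajan, Generating
  functional in CFT on Riemann surfaces II: homological aspects,
  \emph{Commun. Math. Phys.} 227 (2002), 303--348. Numbering refers
  to arXiv:math/0006147.

\bibitem{bers} L.~Bers, On boundaries of Teichm\"uller spaces and on
  Kleinian groups~I, \emph{Ann. of Math.} 91 (1970), 570--600.

\bibitem{BE} F.~Bonsante and C.~El Emam, On immersions of surfaces
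  into $\mathrm{SL}(2,\CC)$ and geometric consequences, \emph{Int.
  Math. Res. Not.} (2022).

\bibitem{CFMOZ} A.~Clop, D.~Faraco, J.~Mateu, J.~Orobitg and
  X.~Zhong, Beltrami equations with coefficient in the Sobolev space
  $W^{1,p}$, \emph{Publ. Mat.} 53 (2009), 197--230.

\bibitem{EE} C.~J. Earle and J.~Eells, A fibre bundle description of
  Teichm\"uller theory, \emph{J. Differential Geom.} 3 (1969),
  19--43.

\bibitem{ES} C.~J. Earle and A.~Schatz, Teichm\"uller theory for
  surfaces with boundary, \emph{J. Differential Geom.} 4 (1970),
  169--185.

\bibitem{ElE} C.~El Emam, A metric uniformization model for the
  quasi-Fuchsian space, arXiv:2307.07388.

\bibitem{EFW} D.~Eriksson, G.~Freixas i Montplet and R.~A. Wentworth,
  Complex Chern--Simons bundles in the relative setting,
  arXiv:2109.02033.

\bibitem{hub} J.~H. Hubbard, The monodromy of projective structures,
  in \emph{Riemann Surfaces and Related Topics}, Ann. of Math.
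  Studies 97, Princeton, 1981, 257--275.

\bibitem{kawai} S.~Kawai, The symplectic nature of the space of
  projective connections on Riemann surfaces, \emph{Math. Ann.} 305
  (1996), 161--182.

\bibitem{laz} S.~Lazzarini, Integrating the chirally split
  diffeomorphism anomaly on a compact Riemann surface,
  arXiv:hep-th/9807077.

\bibitem{mcm} C.~T. McMullen, The moduli space of Riemann surfaces is
  K\"ahler hyperbolic, \emph{Ann. of Math.} 151 (2000), 327--357.

\bibitem{nag} S.~Nag, \emph{The Complex Analytic Theory of
  Teichm\"uller Spaces}, Wiley, 1988.

\bibitem{pol} A.~M. Polyakov, Quantum gravity in two dimensions,
  \emph{Mod. Phys. Lett.} A2 (1987), 893--898.

\bibitem{TT} L.~A. Takhtajan and L.-P. Teo, Liouville action and
  Weil--Petersson metric on deformation spaces, global Kleinian
  reciprocity and holography, \emph{Commun. Math. Phys.} 239 (2003),
  183--240.

\bibitem{TT2} L.~A. Takhtajan and L.-P. Teo, Quantum Liouville theory
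  in the background field formalism I. Compact Riemann surfaces,
  arXiv:hep-th/0508188.

\bibitem{zuc} R.~Zucchini, A Polyakov action on Riemann surfaces
  (II), \emph{Commun. Math. Phys.} 152 (1993), 269--297.

\end{thebibliography}

\end{document}
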